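\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Case}[2]{{\em Case~#1:~#2\/}}
\newcommand{\defterm}[1]{{\it #1\/}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\Alt}{{\mathsf A}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}

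\begin{document}

\title{The Symbolic Square of the Diagonal Ideal in Types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Weyl group acting on $\Cc^n$, and let $J$ be the ideal of
polynomials on $\Cc^n\oplus\Cc^n$ that vanish on the fixed space of every
reflection. In type $A$, Haiman proved that the ordinary and symbolic powers
of $J$ coincide and are free over half of the variables, and he asked what
happens for other root systems. We prove that both statements fail for $J^2$
in types $B_n$ and $C_n$ with $n\geq 9$, and in type $D_n$ with $n\geq 12$.
The obstruction is a linear functional on an algebra of difference operators.
By computing leading terms, we reduce the properties that we need of it to two
elementary problems about colorings of a graph and fillings of a rectangle.
\end{abstract}

\maketitle

\section{Introduction} \label{intro-section}

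Place $n$ points $p_i=(x_i,y_i)$ in the plane $\Cc^2$, and consider the ideal
of polynomials that vanish whenever two of the points collide. Haiman proved
in~\cite{Hai01} that the $d$th power of this ideal contains every polynomial
vanishing to order $d$ along the collision locus, and that it is a free module
over $\Cc[y_1,\dots,y_n]$. These facts are part of his proof of the $n!$
theorem. The subject of this paper is whether they depend on the root system,
so we first recall the general setting and what is known about it.

Let $W$ be a Weyl group acting on $\Cc^n$, and let
$R=\Cc[x_1,\dots,x_n,y_1,\dots,y_n]$. The \defterm{diagonal ideal} $J=J^{(1)}$
and its \defterm{symbolic powers} are
\[
J^{(d)}=\bigcap_{\alpha}\big(\alpha(x),\alpha(y)\big)^d\subset R,
\]
where $\alpha$ ranges over the positive roots. Always $J^d\subset J^{(d)}$.
Haiman asked in \cite[Problem~1.5]{Hai04} how much of his theory extends beyond
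type $A$.

Since then, the symbolic powers have turned out to behave well in every type.
For a reductive group $G$ with dual torus $T^\vee$, they have a
\defterm{trigonometric} version
\[
J_G^{(d)}=\bigcap_\alpha(1-\alpha^\vee,y_\alpha)^d\subset\Cc[T^*T^\vee].
\]
Building on \cite{GKM}, Kivinen \cite{Kiv18} identified $J_G^{(d)}$ with the
equivariant homology of an unramified affine Springer fiber, and deduced that it
is free over the cotangent variables. Gorsky, Kivinen and Oblomkov \cite{GKO}
used the same ideals to describe a partially resolved Coulomb branch, and
Boixeda Alvarez and Losev \cite{BAL} related the Springer fibers to Procesi
sheaves. The generalizations of the Hilbert scheme that arise from ordinary and
from symbolic powers are compared in \cite{Kiv25}. As far as we know, it has
remained open whether $J^d=J^{(d)}$ for every Weyl group. (The extension of
Haiman's theory to points in $\Cc^3$ and beyond is a different question; see
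\cite{Ercan} for counterexamples.) We show that the answer is negative in each
of the other classical families.

\begin{theorem} \label{main-thm}
Let $W$ be of type $B_n$ or $C_n$ with $n\geq 9$, or of type $D_n$ with
$n\geq 12$. Then:
\begin{enumerate}
\item[(i)] $J^2\neq J^{(2)}$. In particular, the symbolic Rees algebra
$\bigoplus_d J^{(d)}$ is not generated over $R$ in degree one.
\item[(ii)] $J^2$ is not a free module over $\Cc[x_1,\dots,x_n]$ or over
$\Cc[y_1,\dots,y_n]$.
\item[(iii)] If $G$ is a simple group with Weyl group $W$, then
$\big(J_G^{(1)}\big)^2\neq J_G^{(2)}$.
\end{enumerate}
\end{theorem}

The essential cases are $B_9$ and $D_{12}$. We describe the argument for
$B_9$, where the nine points are indexed by the boxes of a $3\times3$ square.

The first part of the paper, Sections~\ref{prelim-section}--\ref{lower-section},
is commutative algebra. We consider elements of $J^{(2)}$ that are even in each
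point and alternating in each column of the square. By examining a suitable
leading term, we show that such an element has degree at least $68$. If it is a
sum of products of two elements of $J$, then each product must have a factor of
degree at least $34$.

In the second part, Sections~\ref{operator-section}--\ref{upper-section}, we
construct an element for which this is impossible. We deform multiplication by
elements of $J$ to difference operators, and find a basis of these operators
with explicit leading terms. Evaluating their coefficients at one carefully
chosen point gives a linear map that is compatible with composition. As far as
this map can detect, any factor can be replaced by an operator of degree at most
$33$. Section~\ref{main-section} derives the theorem from the gap between $68$
and $2\cdot33$. For $D_{12}$ the corresponding numbers are $102$ and $2\cdot50$.

Several of the tools are adapted from representation theory. The strategy of
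studying the powers of $J$ through a deformation goes back to Gordon and
Stafford \cite{GS}. Our operators are a concrete form of the Coulomb branch
algebras of \cite{BFN}, in Webster's presentation by paths across a hyperplane
arrangement \cite{WebK,WebC}; the straight-line basis is his. The conditions on
their poles are those of Ginzburg, Kapranov and Vasserot \cite{GKV}. The
evaluation map is modeled on the Cherednik algebra modules with rectangular
lowest weight that account for the aspherical parameters of Dunkl and Griffeth
\cite{DG}, and on the homogeneous representations of Kleshchev and Ram
\cite{KR}. We prove everything that we use, so none of these works is a
prerequisite.

\section{Preliminaries: Boxes, Coordinates and Parity} \label{prelim-section}

We write $[a,b]=\{a,a+1,\dots,b\}$ and $a_+=\max(a,0)$. The symbol
$\chi(\cdot)$ is $1$ if its argument is true and $0$ otherwise. Put $\sigma=1$
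in types $B$ and $C$, and $\sigma=0$ in type $D$, so that
\[
J^{(d)}=\bigcap_{i<j,\ \pm}(x_i\pm x_j,\;y_i\pm y_j)^d\ \cap\
\bigcap_i(x_i,y_i)^{\sigma d}.
\]
Until the end of Proposition~\ref{base-prop}, we assume that
\[
n=9\ \text{ if }\sigma=1,\qquad\qquad n=12\ \text{ if }\sigma=0.
\]
We identify $[1,n]$ with the \defterm{boxes} of a rectangle with $3$ rows and
$4-\sigma$ columns, numbered down the columns:
\[
\begin{array}{|c|c|c|}\hline 1&4&7\\\hline 2&5&8\\\hline 3&6&9\\\hline\end{array}
\qquad\qquad
\begin{array}{|c|c|c|c|}\hline 1&4&7&10\\\hline 2&5&8&11\\\hline 3&6&9&12\\\hline\end{array}
\]
Box $i$ lies in row $r_i$ and column $\col(i)$, and its \defterm{content} is
$c_i=\col(i)-r_i$. The boxes of content $c$ form \defterm{diagonal} $c$. Let
$\Sym_{\col}\subset\Sym_n$ be the group of permutations that preserve every
column.

Set $u_i=x_iy_i$ and $P=\Cc[u_1,\dots,u_n]$. Then
$R\subset P[x_1^{\pm1},\dots,x_n^{\pm1}]$, and we expand elements of the larger
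ring as
\[
f=\sum_{m\in\Zz^n}f_m\,x^m,\qquad f_m\in P.
\]
The term $f_mx^m$ has degree $2\deg f_m+\sum_i m_i$. We say that $f$ has
\defterm{parity} $\varepsilon\in\{0,1\}^n$ if $f_m=0$ unless
$m\equiv\varepsilon\pmod2$, and that $f$ is \defterm{even} if it has parity $0$.
The ideal $J^{(d)}$ is homogeneous and is stable under each sign change
$p_i\mapsto-p_i$. It is therefore spanned by homogeneous elements that have a
parity.

Finally, put $z_i=x_i^2$ and
\[
K=P[z_1^{\pm1},\dots,z_n^{\pm1}],\qquad
I_{ij}=(u_i-u_j,\;z_i-z_j)\subset K,\qquad
\Delta=\prod_{i<j}(u_i-u_j).
\]

\begin{lemma} \label{member-lemma}
Let $f$ have parity $\varepsilon$. Suppose that $d=1$, or that $d=2$ and
$\varepsilon=0$. Then $f\in J^{(d)}$ if and only if
\begin{enumerate}
\item[(a)] $x^\varepsilon f\in I_{ij}^d$ for all $i<j$, and
\item[(b)] for all $m$ and $i$, the coefficient $f_m$ is divisible by $u_i$ to
the power $(-m_i)_++\sigma\chi(m_i=0)$.
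\end{enumerate}
\end{lemma}

\begin{proof}
The monomial $x_i^mu_i^e=x_i^{m+e}y_i^e$ is a polynomial exactly when
$e\geq(-m)_+$, and it is constant exactly when $m=e=0$. So (b) says that
$f\in R$ and, if $\sigma=1$, that $f$ vanishes on each subspace $p_i=0$. An even
polynomial that vanishes there does so to order $2$.

The ideals $(x_i\pm x_j,y_i\pm y_j)^d$ are primary, so membership in them may be
tested after inverting the $x$'s. They then become the comaximal ideals
$(x_i\pm x_j,u_i-u_j)^d$, whose intersection is generated by $I_{ij}^d$. Since
$P[x^{\pm1}]$ is a free $K$-module with basis $\{x^\varepsilon\}$, we obtain (a).
\end{proof}

Let $e_1,\dots,e_n$ be the standard basis of $\Zz^n$. An
\defterm{$ij$-string} is a coset of $\Zz(e_i-e_j)$ in $\Zz^n$.

\begin{lemma} \label{string-lemma}
\begin{enumerate}
\item[(i)] On $I_{ij}^d/I_{ij}^{d+1}$, the transposition $(i\,j)$ acts as
$(-1)^d$, and multiplication by $z_i/z_j$ acts as the identity.
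\item[(ii)] Let $\sum h_\lambda z^\lambda\in I_{ij}^d$, where $d\geq1$. The sum
of the $h_\lambda$ along any $ij$-string is divisible by $u_i-u_j$. If the
nonzero $h_\lambda$ on a string are confined to $k+1$ consecutive positions,
where $k<d$, then each of them is divisible by $(u_i-u_j)^{d-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transposition acts trivially on $K/I_{ij}$ and negates both generators of
$I_{ij}$, and $z_i/z_j\equiv1$ modulo $I_{ij}$. This proves (i). For (ii), note
that $I_{ij}$ is homogeneous for the grading by strings, so the terms on a single
string form an element of $I_{ij}^d$. Write this element as a monomial in the
$z$'s times a polynomial in $z_i/z_j-1$. The coefficient of $(z_i/z_j-1)^a$ is
divisible by $(u_i-u_j)^{d-a}$ for $a<d$, and both assertions follow.
\end{proof}

\section{Descents in Colorings} \label{coloring-section}

We define a graph $G_n$ on the vertices $[1,n]$ by the following edges:
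\[
\begin{array}{ll}
G_9:&\{a,a+1\}\ (1\leq a\leq8),\quad\{a,a+2\}\ (2\leq a\leq6);\\[2pt]
G_{12}:&\{a,a+1\}\ (1\leq a\leq11),\quad\{a,a+2\}\ (2\leq a\leq9),\quad
\{a,a+3\}\ (4\leq a\leq6).
\end{array}
\]
Thus $G_9$ has $13$ edges and $G_{12}$ has $22$. If $\{a,b\}$ is an edge with
$a<b$, then $[a,b]$ is a clique, and no clique has more than four vertices.
Direct every edge toward its larger endpoint, and let $\delta(a)$ be the
outdegree of $a$ minus its indegree. The values $\delta(1),\dots,\delta(n)$ are
\begin{equation} \label{delta}
\begin{array}{ll}
G_9:&1,1,1,0,0,0,-1,-1,-1;\\
G_{12}:&1,1,1,1,1,1,-1,-1,-1,-1,-1,-1.
\end{array}
\end{equation}

Suppose that the vertices are colored by integers, not necessarily properly. An
edge $a\to b$ is an \defterm{ascent} if the color of $a$ is strictly less than
that of $b$, and a \defterm{descent} otherwise. For a set $L$ of vertices, let
$\Phi(L)$ be the number of ascents minus the number of descents in the subgraph
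induced on $L$.

\begin{lemma} \label{two-color-lemma}
Let $L$ consist of three vertices of one color and three of another. Then
$\Phi(L)\leq3$. If equality holds, then every connected component of $L$ has
two or four vertices.
\end{lemma}

\begin{proof}
The ascents form a bipartite graph between the two color classes, with $A$
edges, say. If two ascents share an endpoint, then their other endpoints are
adjacent and have the same color, which gives a descent. There is nothing to
prove for $A\leq2$.

If $A=3$, then $\Phi(L)=3$ only when $L$ is a perfect matching. If $A$ is $4$ or
$5$, then each class has a vertex on two ascents, so each class contains a
descent. Hence $\Phi(L)\leq3$, and equality requires $A=5$ and no further
descent. This forces $L$ to be the disjoint union of a $4$-clique and an edge.

If $A=6$, then either some vertex lies on three ascents, which gives at least
four descents, or the ascents form a $6$-cycle, which gives six. Finally, if
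$A\geq7$, then each class has a vertex on three ascents, so there are six
descents. Moreover $A\leq8$, because $L$ is not a clique. In these last cases
$\Phi(L)\leq2$.
\end{proof}

\begin{proposition} \label{descent-prop}
Color $G_n$ with the colors $1,\dots,n/3$, using each color three times. Then
there are at least $5$ descents if $n=9$, and at least $7$ if $n=12$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi([1,n])$. It suffices to show that $\Phi\leq4$ if $n=9$, and
$\Phi\leq9$ if $n=12$.

\Case{1}{$n=9$}. Let $U$ be the set of vertices of color $1$, let $e(U)$ be the
number of edges inside $U$, and let $L$ be the complement of $U$. Then
\[
\Phi=\Big(\sum_{a\in U}\delta(a)-e(U)\Big)+\Phi(L).
\]
By \eqref{delta}, the quantity in parentheses is at most $1$ unless
$U=\{1,3,6\}$, when it equals $2$. In that case $L$ is the path $2,4,5,7,8,9$, so
$\Phi(L)\leq2$. Either way, Lemma~\ref{two-color-lemma} gives $\Phi\leq4$.

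\Case{2}{$n=12$}. Let $L$ consist of the vertices of colors $1$ and $2$, let $H$
be its complement, and let $\ell=|L\cap[1,6]|$. Edges from $L$ to $H$ are ascents
and edges from $H$ to $L$ are descents. Hence
\[
\Phi=\sum_{a\in L}\delta(a)+\Phi(L)+\Phi(H)\leq(2\ell-6)+\Phi(L)+3.
\]
If $\ell\leq4$, we are done. If $\ell=5$, then either the vertex $1$ is isolated
in $L$ or the five vertices of $L\cap[1,6]$ are connected. Thus $\Phi(L)\leq2$,
as required.

If $\ell=6$, then $L=[1,6]$ has eight edges, and the outdegrees within $L$ are
$1,2,2,2,1,0$. The number of ascents in $L$ is the sum of the outdegrees of the
three vertices of color $1$, minus the number of edges among those vertices.
This is at most $4$, because $2$, $3$ and $4$ are pairwise adjacent. So
$\Phi(L)\leq0$.
\end{proof}

\begin{example}
The coloring $1,2,1,3,2,1,3,2,3$ of $G_9$ has exactly five descents, namely
$23$, $45$, $46$, $56$ and $78$.
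\end{example}

\section{A Lower Bound for Degree} \label{lower-section}

\begin{theorem} \label{lower-thm}
Let $F\in J^{(2)}$ be nonzero, homogeneous and even, and suppose that
$\pi F=\sgn(\pi)F$ for all $\pi\in\Sym_{\col}$. Then $\deg F\geq68$ if $n=9$, and
$\deg F\geq102$ if $n=12$.
\end{theorem}

\begin{proof}
By Lemma~\ref{member-lemma}, $F\in I_{ij}^2$ for all $i<j$. If $i$ and $j$ are in
the same column, then $F\in I_{ij}^3$ by Lemma~\ref{string-lemma}(i). Put
$d_{ij}=2+\chi(\col(i)=\col(j))$.

Write $F=\sum F_\lambda z^\lambda$. Among the $\lambda$ with $F_\lambda\neq0$,
choose one that maximizes $\sum_i\omega_i^2$, where
$\omega_i=\lambda_i+\col(i)/5$. The coefficient at $\lambda+k(e_i-e_j)$ can be
nonzero only if $|\omega_i-\omega_j+2k|\leq|\omega_i-\omega_j|$. This allows
$\fl{|\omega_i-\omega_j|}+1$ consecutive values of $k$. By
Lemma~\ref{string-lemma}(ii), the multiplicity of $u_i-u_j$ in $F_\lambda$ is
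therefore at least $d_{ij}-\fl{|\omega_i-\omega_j|}$.

List the boxes as $i_1,\dots,i_n$ in weakly increasing order of $\omega$. Give
the vertex $a$ of $G_n$ the color $\col(i_a)$, and put $\mu_a=\lambda_{i_a}$. For
an edge $a\to b$, the bound just found for the pair $i_a,i_b$ equals
\[
2-(\mu_b-\mu_a)+\chi(a\to b\text{ is a descent}).
\]
We sum these bounds over the edges of $G_n$, and add the multiplicities of the
$u_i$ given by Lemma~\ref{member-lemma}(b). Since
$\deg F=2\deg F_\lambda+2\sum\lambda_i$, the result is
\[
\deg F\;\geq\;2\sum_{a=1}^n\Big(|\mu_a|+\sigma\chi(\mu_a=0)+\delta(a)\mu_a\Big)
+4\,|E(G_n)|+2\des,
\]
where $\des$ is the number of descents. Every summand is nonnegative. If $n=9$,
then the three summands with $\delta(a)=0$ are at least $1$. By
Proposition~\ref{descent-prop}, we obtain $\deg F\geq6+52+10$ for $n=9$, and
$\deg F\geq88+14$ for $n=12$.
\end{proof}

\section{The Leading Term of a Difference Operator} \label{operator-section}

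Let $\WW$ be the group of transformations $\eta\mapsto\pi\eta+2\lambda$, where
$\pi\in\Sym_n$ and $\lambda\in\Zz^n$; the sign of such an element is $\sgn(\pi)$.
It acts on $\Rr^n$ and $\Cc^n$, and on rational functions by
$(w\varphi)(u)=\varphi(w^{-1}u)$. An \defterm{operator} is an element
$D=\sum_wD_w\,w$ of the skew group ring $\Cc(u)\rtimes\WW$.

The group $\WW$ also acts on points $\xi=(\eta,t)\in\Rr^n\times\Rr$, fixing the
\defterm{level} $t$. Fix an irrational real number $\gamma$, and put
$\beta=-\frac12-(1-\sigma)\gamma$. We consider the following affine functions $h$
on $\Rr^n\times\Rr$, for $i\neq j$ and $k\in\Zz$. Each has an associated
\defterm{form} $\ell_h\in P$.
\[
\begin{array}{lll}
&h&\ell_h\\\hline
\text{\defterm{mirrors}}&\eta_i-\eta_j-2k&u_i-u_j-2k\\
\text{\defterm{pair walls}}&\eta_i-\eta_j-2t-2k\quad&u_i-u_j-2\gamma-2k\\
\text{\defterm{side walls}}&\eta_i+\sigma t-2k&u_i+\beta-2k\\
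&\eta_i-\sigma t-2k-1&u_i-\beta-2k-1
\end{array}
\]
We identify the mirrors $h$ and $-h$, and we use the same names for the
hyperplanes $h=0$. These form a locally finite arrangement. The arrangement and
the assignment $h\mapsto\ell_h$ are compatible with the action of $\WW$, and the
reflection in each mirror belongs to $\WW$. The form of a wall is never
proportional to that of a mirror. A point on none of the hyperplanes is
\defterm{generic}. Let $P_0$ be the ring obtained from $P$ by inverting the forms
of all mirrors.

\begin{defn}
For generic points $\xi'$ and $\xi$, let $\BB(\xi',\xi)$ be the set of operators
$D$ such that, for every $w\in\WW$:
\begin{enumerate}
\item[(B1)] $D_w$ belongs to $P_0$ and has at most simple poles;
\item[(B2)] if $s$ is the reflection in a mirror $h$, then $D_w+D_{sw}$ has no
pole along $\ell_h=0$;
\item[(B3)] $D_w$ is divisible in $P_0$ by the product of the $\ell_h$ over all
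walls $h$ with $h(w\xi)<0<h(\xi')$.
\end{enumerate}
\end{defn}

This is a left $P$-module, and it depends only on the positions of $\xi'$ and
$\xi$ relative to the walls. For $v\in\WW$ we have $v\in\BB(v\xi,\xi)$ and
$v\BB(\xi',\xi)=\BB(v\xi',\xi)$.

Suppose that $\xi'$ and $\xi''$ lie in adjacent chambers of the arrangement,
separated by $h$. The \defterm{crossing operator} from $\xi''$ to $\xi'$ is
\[
T=\begin{cases}
\ell_h&\text{if $h$ is a wall and $h(\xi')>0$},\\
1&\text{if $h$ is a wall and $h(\xi')<0$},\\
\ell_h^{-1}(1-s)&\text{if $h$ is a mirror, with reflection $s$}.
\end{cases}
\]
In the third case $T$ is defined up to a sign, which will not matter.

\begin{lemma} \label{cross-lemma}
With this notation, $T\,\BB(\xi'',\xi)\subset\BB(\xi',\xi)$.
\end{lemma}

\begin{proof}
For a wall, this is immediate from (B3). Let $h$ be a mirror, and let
$D\in\BB(\xi'',\xi)$. No wall separates any two of $\xi'$, $\xi''$ and $s\xi''$,
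so $X=D-sD$ belongs to $\BB(\xi',\xi)$. We have
\[
X_w=(D_w+D_{sw})-(1+s)D_{sw},\qquad X_w+X_{sw}=(1-s)(D_w+D_{sw}).
\]
An $s$-invariant function cannot have a simple pole along $\ell_h=0$. So the
first expression has no pole there, and the second vanishes there. Hence
$\ell_h^{-1}X$ still satisfies (B1)--(B3).
\end{proof}

Let $\xi'=(\eta',t')$ and $\xi=(\eta,t)$ be generic. Move $\xi'$ slightly within
its chamber so that, for every $w\in\WW$, the following holds: $w\eta\neq\eta'$,
and the segment from $\xi'$ to $w\xi$ meets the hyperplanes one at a time and has
a generic midpoint. If $t'\neq t$, we can and do keep the level of $\xi'$
unchanged. Let $T_1,\dots,T_r$ be the crossing operators along this segment,
listed starting from $\xi'$ and all directed toward $\xi'$. Put
\[
B_w=T_1T_2\cdots T_r\,w.
\]
By Lemma~\ref{cross-lemma}, $B_w\in\BB(\xi',\xi)$. We order the terms of an
operator by Euclidean distance: $v$ is \defterm{closer} than $w$ if
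$|v\eta-\eta'|<|w\eta-\eta'|$. Only finitely many elements are closer than a
given one.

\begin{proposition} \label{basis-prop}
\begin{enumerate}
\item[(i)] $B_w$ is the sum of $\Lambda_w\,w$ and terms closer than $w$. Up to
sign, $\Lambda_w$ is the product of forms appearing in {\rm(B3)}, divided by the
product of the forms of the mirrors that separate $w\xi$ from $\xi'$.
\item[(ii)] The operators $B_w$ form a basis of $\BB(\xi',\xi)$ over $P$.
\item[(iii)] $\BB(\xi',\xi)\,\BB(\xi,\xi'')\subset\BB(\xi',\xi'')$ for every
generic $\xi''$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Expand $B_w$ by choosing $1$ or $s$ at each mirror. Choosing $1$ throughout
gives $\Lambda_ww$. Any other choice gives a term $v$ such that $v\eta$ is the
endpoint of a broken line, obtained by folding the segment from $\eta'$ to
$w\eta$ at one or more mirrors. Hence $v$ is closer than $w$.

(ii) Independence follows from (i). Let $0\neq D\in\BB(\xi',\xi)$, and let $w$ be
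as far as possible with $D_w\neq0$. If a mirror does not separate $w\xi$ from
$\xi'$, then $sw$ is farther than $w$. So $D_{sw}=0$, and by (B2) the function
$D_w$ has no pole along that mirror. By (B1) and (B3), it follows that
$D_w=p\Lambda_w$ for some $p\in P$. Now subtract $pB_w$ and repeat.

(iii) This follows from (ii) and Lemma~\ref{cross-lemma}.
\end{proof}

\section{Symbols} \label{symbol-section}

In this section, the levels $t'\leq t$ of $\xi'$ and $\xi$ are integers. For
$w\in\WW$, put $m_i(w)=\fl{(w\eta)_i}-\fl{\eta'_i}$. We define the
\defterm{degree} of a term of an element of $\BB(\xi',\xi)$ by
\begin{equation} \label{degree}
\deg(\varphi\,w)=2\deg\varphi+\sum_im_i(w)-(t-t')\,n(n-1).
\end{equation}
Here the degree of a rational function is that of its numerator minus that of
its denominator. The degree of an operator is the largest degree of its terms.

To form the \defterm{symbol} of an operator, keep the terms of largest degree,
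replace each coefficient by its top homogeneous part, and replace
$w\colon\eta\mapsto\pi\eta+2\lambda$ by $\bar w=z^\lambda\pi$. Symbols belong to
the ring $\Cc(u)[z^{\pm1}]\rtimes\Sym_n$, and they act on $\Cc(u)[z^{\pm1}]$. In a
product as in Proposition~\ref{basis-prop}(iii), we have
$\deg(DD')\leq\deg D+\deg D'$. Equality holds exactly when the product of the
two symbols is nonzero, and that product is then the symbol of $DD'$.

All the terms that arise in expanding $B_w$ have the same degree. By
Proposition~\ref{basis-prop}, the symbol of any element of $\BB(\xi',\xi)$ is
therefore a $P$-linear combination of the symbols of the $B_w$.

Let $\kappa_i(w)$ be the number of side walls $h$ that involve $\eta_i$ and
satisfy $h(w\xi)<0<h(\xi')$. Let $\WW_{ij}$ be the group generated by the
reflections in the \defterm{$ij$-mirrors} $\eta_i-\eta_j=2k$.

Suppose that $t=t'+1$, and that exactly $q$ of the $ij$-mirrors separate $w\xi$
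from $\xi'$. Then the pair walls involving $i$ and $j$ contribute
$(1+q)+(1-q)_+$ factors to the numerator of $\Lambda_w$. Hence the top part of
$\Lambda_w$ is
\begin{equation} \label{toplead}
\pm\,\Delta\cdot\prod_iu_i^{\kappa_i(w)}\cdot\prod(u_i-u_j),
\end{equation}
where the last product is over those $i<j$ for which no $ij$-mirror separates
$w\xi$ from $\xi'$.

\begin{proposition} \label{symbol-prop}
Suppose that $t=t'+1$. Let $\LL$ be the set of finite sums $\sum b_w\bar w$, with
$b_w\in P$, such that
\begin{enumerate}
\item[(S1)] $b_w$ is divisible by $u_i^{\kappa_i(w)}$ for all $i$ and $w$;
\item[(S2)] $\sum_{v\in\WW_{ij}w}\sgn(v)\,b_v$ is divisible by $u_i-u_j$ for all
$i<j$ and $w$.
\end{enumerate}
Then the symbols of the elements of $\BB(\xi',\xi)$ are exactly the elements of
$\Delta\LL$ that are homogeneous with respect to \eqref{degree}.
\end{proposition}

\begin{proof}
We first show that the symbol of $B_w$ lies in $\Delta\LL$. For a generic point
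$\zeta=(\rho,\tau)$ with $t'\leq\tau\leq t$, and for $i<j$, put
\[
A=\Big\lfloor\frac{\rho_i-\rho_j}2-\tau\Big\rfloor,\qquad
A'=\Big\lfloor\frac{\rho_j-\rho_i}2-\tau\Big\rfloor,\qquad
N_{ij}=A+A'+2t.
\]
Then $N_{ij}\in\{-1,0,1\}$. It equals $-1$ at level $t$ and $1$ at level $t'$,
and it changes only when $\zeta$ crosses a pair wall involving $i$ and $j$. An
$ij$-mirror can be crossed only while $N_{ij}=0$, and it must then be the mirror
$\eta_i-\eta_j=A-A'$. Call the reflection in this mirror $s$, and write
$a=u_i-u_j$.

Let $M(\zeta)$ be the set of sums $b=\sum b_v\bar v$, with $b_v\in P$, that
satisfy the following condition for each $i<j$:
\begin{itemize}
\item if $N_{ij}=-1$, no condition;
\item if $N_{ij}=0$, then $b_{sv}\equiv b_v\pmod a$ for all $v$;
\item if $N_{ij}=1$, then $a$ divides every $b_v$, and $a^2$ divides
$\sum\sgn(v)b_v$ over every coset of $\WW_{ij}$.
\end{itemize}
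This is a $P$-module, and $\bar vM(\zeta)=M(v\zeta)$ for $v\in\WW$. We claim that
the top part of the crossing operator from $\zeta''$ to $\zeta'$ maps
$M(\zeta'')$ into $M(\zeta')$.

For side walls this is clear. At a pair wall, either $N_{ij}$ increases by $1$
and we multiply by $\pm a$, or it decreases by $1$ and we multiply by $1$. In all
four cases the new condition follows at once from the old one. (In passing from
$0$ to $1$, pair $v$ with $sv$.) At an $ij$-mirror we have $N_{ij}=0$, so the
coefficients of $b-\bar sb$ are divisible by $a$. The quotient is fixed by
$\bar s$, so it again satisfies the condition for $i,j$. It satisfies the
conditions for all other pairs because $b$ and $\bar sb$ do, and because those
conditions are not affected by division by $a$. This proves the claim.

Since $\bar w\in M(w\xi)$, the symbol of $B_w$ lies in $M(\xi')$. It is therefore
$\Delta$ times a sum with polynomial coefficients that satisfies (S2). Condition
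(S1) follows from (B3).

Conversely, let $\Delta b$ be a nonzero homogeneous element of $\Delta\LL$, and
let $w$ be as far as possible with $b_w\neq0$. If no $ij$-mirror separates $w\xi$
from $\xi'$, then $w$ is closer than every other member of $\WW_{ij}w$. So (S2)
says that $u_i-u_j$ divides $b_w$. Together with (S1), this shows that
$\Delta b_w$ is a multiple of \eqref{toplead}. Subtract the corresponding
multiple of the symbol of $B_w$, and repeat.
\end{proof}

We now fix $\eta^0\in\Rr^n$ with $0<\eta^0_1<\dots<\eta^0_n<1$, and define
\[
\xi_0=(\eta^0,0),\qquad
\xi_1^\varepsilon=(\eta^0+\varepsilon,1)\quad(\varepsilon\in\{0,1\}^n),\qquad
\xi_2=(\eta^0,2).
\]
For any pair $(\xi',\xi)$, if $\mu=\fl{(w\eta)_i}$ and $\mu'=\fl{\eta'_i}$, then
\[
\kappa_i(w)=\Big(\Big\lfloor\tfrac{\mu'+\sigma t'}2\Big\rfloor
-\Big\lfloor\tfrac{\mu+\sigma t}2\Big\rfloor\Big)_+
+\Big(\Big\lfloor\tfrac{\mu'-\sigma t'-1}2\Big\rfloor
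-\Big\lfloor\tfrac{\mu-\sigma t-1}2\Big\rfloor\Big)_+.
\]
We have $\mu'=0$ when $\xi'=\xi_0$, and $\mu$ is even when $\xi=\xi_2$. Writing
$m_i=m_i(w)$, we find that
\begin{equation} \label{kappa}
\kappa_i(w)=\begin{cases}
(-m_i)_+&\text{for }(\xi',\xi)=(\xi_0,\xi_1^\varepsilon),\\
(-m_i)_++\sigma\chi(m_i=0)&\text{for }(\xi',\xi)=(\xi_1^\varepsilon,\xi_2)
\text{ or }(\xi_0,\xi_2).
\end{cases}
\end{equation}

\begin{corollary} \label{lift-cor}
\begin{enumerate}
\item[(i)] Let $f,g\in J$ be nonzero and homogeneous, with parity $\varepsilon$.
There exist $\hat g\in\BB(\xi_0,\xi_1^\varepsilon)$ and
$\hat f\in\BB(\xi_1^\varepsilon,\xi_2)$, of degrees $\deg g$ and $\deg f$, whose
symbols are $\Delta x^{-\varepsilon}g$ and $\Delta x^\varepsilon f$.
\item[(ii)] Let $D\in\BB(\xi_0,\xi_2)$ have degree $N$ and symbol $b$. Then
$\Delta^{-3}\,b(\Delta)$ is an even element of $J^{(2)}$, homogeneous of
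degree~$N$ (possibly zero).
\end{enumerate}
\end{corollary}

\begin{proof}
(i) In both cases, the term of the polynomial indexed by $m$ corresponds to a
translation $w$ with $m(w)=m$. So (S1) follows from Lemma~\ref{member-lemma}(b)
and \eqref{kappa}, and (S2) follows from Lemma~\ref{member-lemma}(a) and
Lemma~\ref{string-lemma}(ii).

(ii) Put $K_d=\bigcap_{i<j}I_{ij}^d$. We claim that a symbol
$\Delta\sum b_w\bar w$ as in Proposition~\ref{symbol-prop} maps $\Delta^{d+1}K_d$
into $\Delta^{d+2}K_{d+1}$. Indeed, it sends $\Delta^{d+1}h$ to
\[
\Delta^{d+2}\sum_w\sgn(w)^{d+1}\,b_w\,\bar w(h).
\]
By Lemma~\ref{string-lemma}(i), the terms of this sum indexed by a coset
$\WW_{ij}w$ add up to $\pm\big(\sum_v\sgn(v)b_v\big)\bar w(h)$ modulo
$I_{ij}^{d+1}$. This lies in $I_{ij}^{d+1}$ by (S2), which proves the claim.

Each basis element $B_w$ of $\BB(\xi_0,\xi_2)$ factors at the midpoint of its
segment, which has level $1$. So its symbol is a product of two symbols as in
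Proposition~\ref{symbol-prop}. It follows that $b$ has polynomial coefficients and
that $F=\Delta^{-3}b(\Delta)$ belongs to $K_2$. By (B3) and \eqref{kappa}, $F$
also satisfies Lemma~\ref{member-lemma}(b). Hence $F\in J^{(2)}$, and its degree
is $N$ by \eqref{degree}.
\end{proof}

\section{Evaluation at a Rectangle} \label{evaluation-section}

Define a point $u^*\in\Cc^n$ and functions $\theta_i$ on $\Rr^n\times\Rr$ by
\[
u^*_i=-\beta-2\gamma c_i,\qquad\theta_i=\eta_i+(2c_i+\sigma)t.
\]
Call a mirror or wall $h$ \defterm{active} if $\ell_h(u^*)=0$. Since $\gamma$ is
irrational, the active hyperplanes are:
\begin{itemize}
\item the mirrors $\theta_i=\theta_j$, where $c_i=c_j$;
\item the pair walls $\theta_i=\theta_j$, where $c_j=c_i+1$;
\item the side walls $\theta_i=0$, where $c_i=0$, and $\theta_i=2t+1$, where
$c_i=1-\sigma$.
\end{itemize}
Let $C$ be the set of points at which $0<\theta_i<2t+1$ for all $i$, and at which
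$\theta$ increases strictly along the rows and down the columns of the rectangle.
This convex set is cut out by active walls. It meets no active hyperplane,
because the order of any two boxes on equal or adjacent diagonals is the same
throughout $C$. Note that $\xi_0\in C$. For generic $\xi$, put
\[
\Omega(\xi)=\{w\in\WW\mid w\xi\in C\},
\]
which is a finite set. Let $\Gamma\subset\Sym_n$ be the group generated by the
reflections in active mirrors. It permutes the boxes within each diagonal.

\begin{lemma} \label{inversion-lemma}
Let $1\neq g\in\Gamma$. The number of active walls that are negative on $gC$ and
positive on $C$ is greater than the number of active mirrors separating $gC$
from $C$.
\end{lemma}

\begin{proof}
The element $g$ permutes the active walls, so equally many of them are positive
on $C$ and on $gC$. The walls in question are therefore half of those separating
$C$ from $gC$. Let $g_c$ be the permutation induced on diagonal $c$. Let $X_c$ be
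the number of pairs of boxes, one from each of the diagonals $c$ and $c+1$, whose
order by $\theta$ is different on $C$ and on $gC$. We must show that
$\sum X_c>2\sum\inv(g_c)$, where $\inv$ counts inversions.

Adjacent diagonals interlace. If a box moves from rank $j$ to rank $j'$ within its
own diagonal, then the number of smaller boxes on an adjacent diagonal changes by
$|j-j'|$. So $X_{c-1}$ and $X_c$ are both at least $\sum_j|g_c(j)-j|$. A diagonal
has at most three boxes, and this sum is $0,2,4,4$ when $\inv(g_c)$ is $0,1,2,3$
respectively. It follows that
\begin{equation} \label{xc}
X_c\geq\inv(g_c)+\inv(g_{c+1}),
\end{equation}
except possibly when one of the two permutations has three inversions and the
other has at least two.

In that case, write the six boxes as $a_1<b_1<a_2<b_2<a_3<b_3$. By symmetry we
may suppose that the $a$'s are the ones reversed. Then $a_1$ passes two of the
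$b$'s. Moreover, the smallest $b$ is no longer $b_1$, and it has dropped below
$a_2$. So at least three pairs change from $a<b$ to $a>b$. Equally many change in
the other direction, so $X_c\geq6$, and \eqref{xc} holds in this case also.

The two extreme diagonals have one box each. Thus the sum of the right-hand sides
of \eqref{xc} is $2\sum\inv(g_c)$. If $c$ is least with $g_c\neq1$, then
\eqref{xc} is strict for $X_{c-1}$.
\end{proof}

Let $\Pi$ be the product of the forms of the active mirrors. A function as in
(B1) can be written as $\psi/\Pi$, with $\psi$ regular at $u^*$. Expanding $\psi$
in powers of $u-u^*$ decomposes the function into \defterm{homogeneous
components}, some of which may have negative degree.

\begin{lemma} \label{value-lemma}
Let $\xi'\in C$ be generic, $D\in\BB(\xi',\xi)$ and $w\in\Omega(\xi)$. Then $D_w$
has no components of negative degree, and its component of degree $0$ is a
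constant.
\end{lemma}

\begin{proof}
Fix $k\leq0$, and for $g\in\Gamma$ let $\varphi_g$ be the component of degree $k$
of $D_{gw}$. The forms of active hyperplanes are homogeneous in $u-u^*$. So the
$\varphi_g$ inherit conditions (B1)--(B3) for those hyperplanes, and they have no
other poles. Suppose that some $\varphi_g$ is nonzero, and choose such a $g$ of
greatest length in $\Gamma$. If an active mirror does not separate $gC$ from $C$,
then $sg$ is longer than $g$. By (B2), $\varphi_g$ has no pole along that mirror.

If $g\neq1$, then (B3) and Lemma~\ref{inversion-lemma} show that $\varphi_g$ has
more linear factors in its numerator than in its denominator. This contradicts
$k\leq0$. Hence $g=1$, and $\varphi_1$ is a polynomial of degree $k\leq0$.
\end{proof}

We denote this constant by $\ev{D}_w$, and we call the vector
$\ev{D}\in\Cc^{\Omega(\xi)}$ the \defterm{value} of $D$. If $\varphi$ is regular at
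$u^*$, then multiplying $D_w$ by $\varphi$ multiplies $\ev{D}_w$ by
$\varphi(u^*)$.

\begin{proposition} \label{value-prop}
Let $\xi'\in C$ be generic.
\begin{enumerate}
\item[(i)] The vectors $\ev{B_w}$, for $w\in\Omega(\xi)$, form a basis of
$\Cc^{\Omega(\xi)}$.
\item[(ii)] If $D\in\BB(\xi',\xi)$ and $D'\in\BB(\xi,\xi'')$, then
\[
\ev{DD'}=\sum_{v\in\Omega(\xi)}\ev{D}_v\,\ev{vD'}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $w\in\Omega(\xi)$, then no active hyperplane separates $w\xi$ from $\xi'$.
So $\Lambda_w$ is regular and nonzero at $u^*$. By Proposition~\ref{basis-prop}(i),
the vectors form a triangular system.

(ii) By Proposition~\ref{basis-prop}(ii), we may assume that $D=T_1\cdots T_r\,w$,
where the $T_i$ are the crossing operators along a sequence of adjacent chambers
from $w\xi$ to $\xi'$. We induct on $r$; the case $r=0$ is trivial. Let $T_1$
cross $h$ from $\zeta$ to $\xi'$. We compute $\ev{T_1X}$ for an arbitrary
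$X\in\BB(\zeta,\xi^\circ)$, where $\xi^\circ$ is generic.

\Case{1}{$h$ is an inactive wall}. Then $\zeta\in C$, and
$\ev{T_1X}=T_1(u^*)\ev{X}$.

\Case{2}{$h$ is a mirror}. Since $C$ is cut out by walls, both $\zeta$ and
$s\zeta$ lie in $C$. In particular $h$ is inactive, and
$\ev{T_1X}=\ell_h(u^*)^{-1}\big(\ev{X}-\ev{sX}\big)$.

\Case{3}{$h$ is an active wall}. Let $v\in\Omega(\xi^\circ)$. If $h(\xi')>0$, then
$T_1=\ell_h$. If $h(\xi')<0$, then $h(v\xi^\circ)<0<h(\zeta)$, and $\ell_h$ divides
$X_v$ by (B3). Either way, $\ell_h$ divides $(T_1X)_v$ in $P_0$. It therefore
divides $\ev{T_1X}_v\,\Pi$, and so $\ev{T_1X}=0$.

Now put $D_1=T_2\cdots T_r\,w$, and apply these formulas to both $X=D_1$ and
$X=D_1D'$. In Case~3 both sides of (ii) vanish. In the other cases, (ii) follows
from the inductive hypothesis for $D_1$ and, in Case~2, for $sD_1$. The latter is
the product of crossing operators along the reflected sequence of chambers,
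followed by $sw$.
\end{proof}

\section{An Upper Bound for Degree} \label{upper-section}

\begin{theorem} \label{upper-thm}
Let $\varepsilon\in\{0,1\}^n$. Every vector in $\Cc^{\Omega(\xi_1^\varepsilon)}$ is
the value of an element of $\BB(\xi_0,\xi_1^\varepsilon)$ of degree at most $33$
if $n=9$, and at most $50$ if $n=12$.
\end{theorem}

\begin{proof}
By Proposition~\ref{value-prop}(i), it suffices to bound $\deg B_w$ for
$w\in\Omega(\xi_1^\varepsilon)$. Let $\theta_i$ denote the values at
$w\xi_1^\varepsilon$. They form an increasing filling of the rectangle by real
numbers between $0$ and $3$. Put $k_i=\fl{\theta_i}\in\{0,1,2\}$, so that
$m_i(w)=k_i-2c_i-\sigma$. By \eqref{degree}, \eqref{toplead} and \eqref{kappa},
\begin{equation} \label{degBw}
\deg B_w=\sum_i|k_i-2c_i-\sigma|
+2\,\big|\{i<j\mid0<\theta_j-\theta_i-2(c_j-c_i)<2\}\big|.
\end{equation}

We first identify the pairs counted here. If $i<j$ and $c_j<c_i$, then $j$ lies
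below and weakly to the right of $i$. So $\theta_j>\theta_i$, and the pair is not
counted. Neither is a pair with $c_j\geq c_i+2$. A pair with $c_j=c_i$ is counted
unless $\theta_j>\theta_i+2$, and a pair with $c_j=c_i+1$ is counted exactly when
$\theta_j>\theta_i+2$.

Let $\nu_c(\tau)$ be the number of boxes on diagonal $c$ with $\theta>\tau$, and
put
\[
a_i=\nu_{c_i+1}(\theta_i+2)-\nu_{c_i}(\theta_i+2).
\]
Then the number of pairs in \eqref{degBw} is $\sum a_i$ plus the total number of
pairs of boxes on a common diagonal. We have $a_i=0$ unless $k_i=0$. Call box $i$
\defterm{low} if $c_i<1-\sigma$. By interlacing, $a_i\in\{0,1\}$ if $i$ is low, and
$a_i\in\{-1,0\}$ otherwise. Define the \defterm{loss} of box $i$ by
\[
L_i=\begin{cases}
0&\text{if $k_i=0$ and $a_i$ has the larger of its two possible values},\\
2&\text{if $k_i=0$ and $a_i$ has the smaller one},\\
1&\text{if }k_i=1,\\
2\chi(c_i\geq1)&\text{if }k_i=2.
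\end{cases}
\]
In every case one has
\[
|k_i-2c_i-\sigma|+2a_i=|2c_i+\sigma|+2\chi(i\text{ is low})-L_i.
\]
If $n=9$, then $\sum|2c_i+\sigma|=19$, there are $5$ pairs on a common diagonal,
and $3$ boxes are low. If $n=12$, these numbers are $28$, $8$ and $6$. So
\eqref{degBw} becomes
\[
\deg B_w=35-\sum L_i\quad(n=9),\qquad\qquad\deg B_w=56-\sum L_i\quad(n=12).
\]
It remains to show that the total loss is at least $2$ and $6$ respectively.

We claim that the boxes $1$, $2$ and $8$ have total loss at least $2$. Box $8$ has
content $1$, and $k_8\geq k_2$. So the claim holds if $k_2\geq1$. Suppose that
$k_2=0$, so that $k_1=0$, and suppose that $L_1=L_2=0$. Then $a_2=1$, which gives
$\nu_0(\theta_1+2)\geq\nu_0(\theta_2+2)\geq1$. If $n=9$, then $a_1=0$, so
$\nu_1(\theta_1+2)\geq1$. If $n=12$, then $a_1=1$, so $\nu_1(\theta_1+2)\geq2$. In
both cases $k_8=2$ and $L_8=2$. This proves the claim, and with it the theorem for
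$n=9$.

Let $n=12$. The same argument applies to the boxes $4$, $5$ and $11$. If
$k_5\geq1$, then $L_5+L_{11}\geq2$. If $k_5=0$ and $L_4=L_5=0$, then $a_5=1$ and
$a_4=0$, whence $\nu_2(\theta_4+2)\geq1$ and $L_{11}=2$. Finally, consider the
boxes $9$ and $12$. If $k_9\geq1$, then $L_9+L_{12}\geq2$. If $k_9=0$ and $L_9=0$,
then $a_9=1$, whence $k_{12}=2$ and $L_{12}=2$. The three sets of boxes are
disjoint, so the total loss is at least $6$.
\end{proof}

\section{Proof of the Main Theorem} \label{main-section}

We need two more operators, which deform an antisymmetrizer and a symmetrizer.
Put $\Alt=\sum_{\pi\in\Sym_n}\sgn(\pi)\pi$, and define
\begin{align*}
E&=\psi\,\Alt,&
\psi&=\prod_{i<j}\frac{u_j-u_i-2\gamma+4}{u_j-u_i},\\
Y&=\sum_{\pi\in\Sym_{\col}}\pi(\psi')\,\pi,&
\psi'&=\prod_{\substack{i<j\\ \col(i)=\col(j)}}\frac{u_i-u_j-2\gamma}{u_i-u_j}.
\end{align*}

\begin{lemma} \label{EY-lemma}
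We have $E\in\BB(\xi_2,\xi_2)$ and $Y\in\BB(\xi_0,\xi_0)$. Both have degree $0$,
and their symbols are $\Alt$ and $\sum_{\pi\in\Sym_{\col}}\pi$. Moreover:
\begin{enumerate}
\item[(i)] $E^2=n!\,E$.
\item[(ii)] For $D\in\BB(\xi_0,\xi_2)$, we have $\ev{YD}=\psi'(u^*)\ev{D}$, and
$\psi'(u^*)\neq0$.
\item[(iii)] There exists $D\in\BB(\xi_0,\xi_2)$ with $\ev{DE}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (B1) and (B2) are clear for both operators, as are the degrees and
symbols. A wall that is positive at $\xi_2$ and negative at $\pi\xi_2$ must be
$\eta_j-\eta_i-2t+4$ for some $i<j$, and its form divides $\psi$. For
$\pi\in\Sym_{\col}$, a wall that is positive at $\xi_0$ and negative at $\pi\xi_0$
must be $\eta_{\pi(i)}-\eta_{\pi(j)}-2t$ for some $i<j$ in the same column, and its
form divides $\pi(\psi')$. This verifies (B3).

(i) We have $E^2=\big(\sum_\pi\pi(\psi)\big)E$. The sum is symmetric with at most
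simple poles, so it is a polynomial. Its degree is $0$ and its top part is $n!$.

(ii) The only element of $\Sym_{\col}\cap\Omega(\xi_0)$ is the identity, so the
formula follows from Proposition~\ref{value-prop}(ii). The factors of $\psi'(u^*)$
are $(c_i-c_j+1)/(c_i-c_j)$ with $c_i>c_j$.

(iii) Let $v$ be the translation by $2\lambda$, where
$\lambda_i=r_i-1-2c_i-\sigma$. At $v\xi_2$ we have
$\theta_i=\eta_i^0+2(r_i-1)$, so $v\in\Omega(\xi_2)$. The coefficient of $v$ in
$vE$ is $\psi(u-2\lambda)$. At $u=u^*$, the factor indexed by $i<j$ is
\[
\frac{\gamma(c_j-c_i+1)+\lambda_j-\lambda_i-2}{\gamma(c_j-c_i)+\lambda_j-\lambda_i}.
\]
The denominator vanishes only if $c_i=c_j$ and $r_i=r_j$. The numerator vanishes
only if $c_j=c_i-1$ and $r_i=r_j$, that is, if $j$ is immediately to the left of
$i$. Neither is possible for $i<j$, so $\ev{vE}\neq0$. By
Proposition~\ref{value-prop}(i), we may choose $D$ so that $\ev{D}$ is the
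indicator vector of $v$. Then $\ev{DE}=\ev{vE}$.
\end{proof}

\begin{proposition} \label{base-prop}
In types $B_9$ and $D_{12}$, we have $J^2\neq J^{(2)}$.
\end{proposition}

\begin{proof}
Let $\mathcal E=\BB(\xi_0,\xi_2)E$, a subspace of $\BB(\xi_0,\xi_2)$. If
$0\neq D\in\mathcal E$ has symbol $b$, then $DE=n!\,D$ gives $b\Alt=n!\,b$. Hence
$b=\Delta^2F\Alt$ for some nonzero $F\in\Cc(u)[z^{\pm1}]$. Since
$b(\Delta)=n!\,\Delta^3F$, Corollary~\ref{lift-cor}(ii) shows that $F$ is an even
element of $J^{(2)}$, homogeneous of degree $\deg D$. In particular
$\deg D\geq0$.

By Lemma~\ref{EY-lemma}(iii), some element of $\mathcal E$ has nonzero value.
Choose such a $D$ of least degree $N$. By Lemma~\ref{EY-lemma}(ii), the operator
$YD\in\mathcal E$ also has nonzero value, so it also has degree $N$. Its symbol is
\[
\Delta^2\Big(\sum_{\pi\in\Sym_{\col}}\sgn(\pi)\,\pi(F)\Big)\Alt.
\]
Replacing $D$ with $YD$, we may assume that $F$ is alternating in every column.
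Put $M=33$ if $n=9$, and $M=50$ if $n=12$. By Theorem~\ref{lower-thm}, we have
$N>2M$.

Suppose that $F\in J^2$. Then $F=\sum_kg_kf_k$, where $g_k,f_k\in J$ are nonzero
and homogeneous, of the same parity $\varepsilon(k)$, and with degrees adding up to
$N$. We may order each pair so that $\deg g_k\geq\deg f_k$, and then
$\deg g_k>M$. Let $\hat g_k$ and $\hat f_k$ be the operators given by
Corollary~\ref{lift-cor}(i). The difference $D-\sum\hat g_k\hat f_kE$ belongs to
$\mathcal E$, and its terms of degree $N$ cancel. By the minimality of $N$,
\[
\ev{D}=\sum_k\ev{\hat g_k\hat f_kE}.
\]

By Theorem~\ref{upper-thm}, there is an operator
$X_k\in\BB(\xi_0,\xi_1^{\varepsilon(k)})$ of degree at most $M$ with
$\ev{X_k}=\ev{\hat g_k}$. Proposition~\ref{value-prop}(ii) gives
$\ev{\hat g_k\hat f_kE}=\ev{X_k\hat f_kE}$. But $X_k\hat f_kE$ is an element of
$\mathcal E$ of degree at most $M+\deg f_k<N$, so its value is zero. Thus
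$\ev{D}=0$, a contradiction. We conclude that $F\in J^{(2)}\setminus J^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
(i) The ideals for $B_n$ and $C_n$ are the same. Let $n_0$ be $9$ or $12$
according to the type, and let $n\geq n_0$. Localize $R$ at a point where
$p_1=\dots=p_{n_0}=0$ and the remaining $p_i$ are in general position. Only the
roots supported on the first $n_0$ coordinates contribute to the localized ideals.
So the localization of $J^{(2)}/J^2$ is a faithfully flat extension of the
corresponding module in rank $n_0$, localized at the origin. That module is graded,
and it is nonzero by Proposition~\ref{base-prop}, so its localization at the origin
is nonzero.

(ii) Suppose that $J^2$ is free over $\Cc[x]$. Then it is the intersection of its
localizations at the height-one primes $\mathfrak p$ of $\Cc[x]$. Each
$\mathfrak p$ contains $\alpha(x)$ for at most one positive root $\alpha$, so $J^2$
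and $J^{(2)}$ have the same localization at $\mathfrak p$. Hence
$J^{(2)}\subset J^2$, which contradicts (i). The statement for $\Cc[y]$ follows by
symmetry.

(iii) Complete $\Cc[T^*T^\vee]$ at the zero covector over the identity. In
exponential coordinates, $1-\alpha^\vee$ is a unit times the linear function given
by the coroot. An invariant form makes each coroot proportional to the
corresponding root. Since completion commutes with finite intersections and
products of ideals, the completion of $J_G^{(2)}/\big(J_G^{(1)}\big)^2$ is that of
$J^{(2)}/J^2$ at the origin. This is nonzero by (i).
\end{proof}

By Kivinen's theorem \cite{Kiv18}, part (iii) can be restated topologically. For
these groups, the graded algebra formed by the equivariant Borel--Moore homology of
the affine Springer fibers of $zt^d$, for $d\geq0$ and $z$ regular semisimple, is
not generated in degree $d=1$ over its degree-zero part.

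Several questions remain. We do not know whether $9$ and $12$ are the least ranks
in which $J^2\neq J^{(2)}$, and our argument says nothing about the exceptional
Weyl groups. The polynomial $F$ of Proposition~\ref{base-prop} is obtained from a
minimality argument, and a determinantal formula for it would be welcome.

It is also natural to ask whether $J^d\neq J^{(d)}$ for all $d\geq2$ in these
types. This would show that the blowup of $J$ differs from the $\operatorname{Proj}$
of its symbolic Rees algebra. Our operators are defined for any difference of
levels, but a product of three or more elements of $J$ can reach the degree
required by the analogue of Theorem~\ref{lower-thm} without having any factor of
degree greater than $M$. To handle such products, one would need to know the
generators of $J$ in low degree.

\end{document}
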